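\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\ord}{\mathrm{ord}}

\title[The Hurewicz problem for mean dimension]{Short proofs of two theorems on the Hurewicz problem for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsukamoto showed that the Hurewicz inequality of dimension theory can fail for mean dimension, and that it is valid over a base of zero mean dimension.
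We give short proofs of both theorems, based on one elementary lemma about open covers.
The counterexample is obtained by passing observables through a low-pass filter, and this works for every system of positive mean dimension.
The positive result is proved without the small boundary property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and basic definitions}

A continuous map between compact metrizable spaces cannot lower dimension by more than the largest dimension of a fiber. This is the Hurewicz theorem \cite[Theorem VI 7]{HW}. Tsukamoto \cite{Tsukamoto} proved two theorems describing what remains of it for mean dimension, the dynamical invariant introduced by Gromov \cite{Gromov}. The aim of this paper is to simplify their proofs.

Let $(X,d)$ be a nonempty compact metric space. An \textbf{$\varepsilon$-embedding} of $X$ is a continuous map whose fibers have diameter less than $\varepsilon$. The \textbf{$\varepsilon$-width dimension} $\widim_\varepsilon(X,d)$ is the least dimension of a finite simplicial complex that receives an $\varepsilon$-embedding of $X$.

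Together with a homeomorphism $T:X\to X$, the space $X$ forms a \textbf{dynamical system}. Writing $d_N(x,x')=\max_{0\le n<N}d(T^nx,T^nx')$, its \textbf{mean dimension} is
\[ \mdim(X,T)=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac{\widim_\varepsilon(X,d_N)}{N}. \]
A \textbf{factor map} $\pi:(X,T)\to(Y,S)$ is an equivariant continuous surjection, and its \textbf{relative mean dimension} is
\[ \mdim(\pi,T)=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac{\sup_{y\in Y}\widim_\varepsilon(\pi^{-1}(y),d_N)}{N}. \]
In both formulas the inner limit exists by subadditivity and increases as $\varepsilon$ decreases. Neither quantity depends on the choice of $d$.

The question studied in \cite{Tsukamoto} is the following.

\begin{problem}\label{problem}
Is $\mdim(X,T)\le\mdim(Y,S)+\mdim(\pi,T)$ for every factor map $\pi:(X,T)\to(Y,S)$?
\end{problem}

Liang \cite{Liang} proved the inequality for algebraic actions. Tsukamoto showed that it is false in general \cite[Theorem 1.3]{Tsukamoto} and true when $\mdim(Y,S)=0$ \cite[Theorem 1.5]{Tsukamoto}. Shi \cite{Shi} then produced counterexamples on every system that has positive mean dimension and the marker property. Recently Huo, Ouyang, Shi and Tsukamoto \cite{HOST} proved that the inequality always holds if $\mdim(\pi,T)$ is replaced by the conditional \emph{metric} mean dimension.

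\subsection{Main results}

We obtain the negative answer to Problem \ref{problem} in the following form.

\begin{theorem}\label{theorem: negative}
Let $(X,T)$ be any dynamical system and let $\delta>0$. There is a factor map $\pi:(X,T)\to(Y,S)$ with
\[ \mdim(Y,S)<\delta,\qquad \mdim(\pi,T)=0. \]
\end{theorem}

Taking for $(X,T)$ the shift on $[0,1]^{\mathbb Z}$, whose mean dimension is one, gives \cite[Theorem 1.3]{Tsukamoto}. The shift on $([0,1]^{\mathbb N})^{\mathbb Z}$ gives the variant with $\mdim(X,T)=\infty$. Unlike the constructions of \cite{Tsukamoto,Shi}, ours does not need the marker property, which these shifts lack.

The positive answer is exactly \cite[Theorem 1.5]{Tsukamoto}.

\begin{theorem}[Tsukamoto]\label{theorem: positive}
Every factor map $\pi:(X,T)\to(Y,S)$ with $\mdim(Y,S)=0$ satisfies $\mdim(X,T)=\mdim(\pi,T)$.
\end{theorem}

Both proofs rest on Lemma \ref{lemma: split}, which replaces an open cover by any number of refinements whose orders add up, at each point, to at most the original order.

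For Theorem \ref{theorem: negative}, the lemma shows that $\mdim(\pi,T)=0$ as soon as $\pi$ determines the Birkhoff sums of countably many functions up to bounded errors. Birkhoff sums survive a low-pass filter, and the output of a narrow filter has small mean dimension. This replaces the simplicial maps built from barycentric subdivisions in \cite{Tsukamoto}, as well as the auxiliary minimal system and the block coding along its return times.

For Theorem \ref{theorem: positive}, we apply the lemma to a cover of the base and use a different refinement for each block of time. The proof in \cite{Tsukamoto} relies on Lindenstrauss's theorem that zero mean dimension implies the small boundary property for extensions of free minimal systems \cite[Theorem 6.2]{Lindenstrauss}. We need neither that theorem nor orbit capacity.

Several ingredients are borrowed. The disjoint thresholds in Lemma \ref{lemma: split} are the classical device of Kolmogorov and Ostrand (see \cite{Ostrand}), which Levin \cite{Levin} has used in mean dimension theory. Lemma \ref{lemma: merge} is the usual nerve argument, as in \cite{LW}, read point by point; the pointwise order of a cover is also central in Meyerovitch's work \cite{Meyerovitch}. Maps whose fibers all have small width go back to Gromov \cite{Gromov width}; see also \cite{BB}. Our use of band-limited signals and sampling follows Gutman and Tsukamoto \cite{GT}. From \cite{Tsukamoto} we keep two steps: taking a countable product of factors, and passing from a fiber to a neighborhood of it.

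Apart from elementary topology and Fourier series, we use only these basic properties of mean dimension \cite[\S\S2--3]{LW}:
\begin{itemize}
\item It does not increase on passing to a subsystem, and it is subadditive under countable products.
\item $\mdim(X,T^L)=L\,\mdim(X,T)$ for every integer $L\ge1$.
\item The shift on $[0,1]^{\mathbb Z}$ has mean dimension one.
\end{itemize}

\section{Preparations on open covers}

In this section $(X,d)$ is a compact metric space. A \textbf{cover} means a finite indexed family $\mathcal U=(U_i)$ of open sets with union $X$. Its \textbf{mesh} is the largest diameter of a member. Its \textbf{order} at $x$ is
\[ \ord(\mathcal U,x)=\#\{i\mid x\in U_i\}-1, \]
and $\ord(\mathcal U)=\max_x\ord(\mathcal U,x)$.

Recall that $X$ has a cover of mesh less than $\varepsilon$ and order at most $\widim_\varepsilon(X,d)$: take an $\varepsilon$-embedding into a complex of that dimension, and pull back the open stars of a sufficiently fine subdivision. The first lemma goes in the opposite direction.

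\begin{lemma}\label{lemma: merge}
Let $\mathcal U_1,\dots,\mathcal U_n$ be covers of $X$. Suppose that $d(x,x')<\varepsilon$ whenever each $\mathcal U_k$ has a member containing both $x$ and $x'$. Then every nonempty closed set $A\subset X$ satisfies
\[ \widim_\varepsilon(A,d)\le\max_{x\in A}\sum_{k=1}^n\ord(\mathcal U_k,x). \]
\end{lemma}

\begin{proof}
Let $D$ be the right-hand side. A partition of unity subordinate to $\mathcal U_k$ is a map $p_k$ from $X$ to a simplex $\Delta_k$, and $p_k(x)$ lies in a face of dimension at most $\ord(\mathcal U_k,x)$. So $p=(p_1,\dots,p_n)$ sends $A$ into the $D$-skeleton of the polytope $\Delta_1\times\dots\times\Delta_n$, which can be triangulated. If $p(x)=p(x')$, then $x$ and $x'$ share a member of each $\mathcal U_k$, so $d(x,x')<\varepsilon$. As its fibers are compact, $p|_A$ is an $\varepsilon$-embedding.
\end{proof}

\begin{lemma}\label{lemma: split}
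Let $\mathcal U$ be a cover of $X$ and let $n\ge1$. There are covers $\mathcal U_1,\dots,\mathcal U_n$ refining $\mathcal U$ and continuous functions $f_1,\dots,f_n:X\to\mathbb R$ such that, for all $x\in X$,
\[ \ord(\mathcal U_k,x)\le f_k(x)\quad(1\le k\le n),\qquad \sum_{k=1}^nf_k(x)\le\ord(\mathcal U,x). \]
\end{lemma}

\begin{proof}
Write $\mathcal U=(U_1,\dots,U_r)$. Dividing a partition of unity by its pointwise maximum, we get continuous functions $g_i:X\to[0,1]$ with $g_i=0$ outside $U_i$ and $\max_ig_i=1$ everywhere. Take continuous functions $\varphi_1,\dots,\varphi_n:[0,1]\to[0,1]$ with pairwise disjoint supports inside $(0,1)$, such that $\varphi_k=1$ on an interval $[s_k,t_k]$ with $s_k<t_k$. Define $\mathcal U_k=(U_{k,1},\dots,U_{k,r})$ and $f_k$ by
\[ U_{k,i}=\{x\mid g_i(x)>s_k,\text{ and }g_j(x)<t_k\text{ for all }j<i\},\qquad f_k=\sum_{i=1}^r\varphi_k\circ g_i. \]

The set $U_{k,i}$ is open and lies in $U_i$. It contains $x$ when $i$ is the first index with $g_i(x)>s_k$. Hence $\mathcal U_k$ is a cover refining $\mathcal U$.

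Among the indices $i$ with $x\in U_{k,i}$, all but possibly the largest satisfy $s_k<g_i(x)<t_k$. Hence $\ord(\mathcal U_k,x)\le f_k(x)$. Finally, since some $g_i(x)$ equals $1$,
\[ \sum_{k=1}^nf_k(x)\le\#\{i\mid 0<g_i(x)<1\}\le\ord(\mathcal U,x). \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{theorem: negative}}

\subsection{Birkhoff sums and the width of fibers}

Fix a dynamical system $(X,T)$ with a metric $d$. For a continuous function $f:X\to\mathbb R$ put $\Sigma_Nf(x)=\sum_{n=0}^{N-1}f(T^nx)$. We say that a factor map $\pi$ \textbf{records} $f$ if there is a constant $C$ such that
\[ |\Sigma_Nf(x)-\Sigma_Nf(x')|\le C\qquad\text{whenever }\pi(x)=\pi(x')\text{ and }N\ge1. \]

\begin{proposition}\label{prop: fibers}
There is a countable set $\mathcal F$ of continuous functions on $X$ such that every factor map $\pi:(X,T)\to(Y,S)$ recording each member of $\mathcal F$ has $\mdim(\pi,T)=0$.
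\end{proposition}

\begin{proof}
For each integer $l\ge1$ choose a cover $\mathcal U$ of mesh less than $1/l$ and an integer $m>l\cdot\ord(\mathcal U)$. Lemma \ref{lemma: split} gives refinements $\mathcal U_1,\dots,\mathcal U_m$ and functions $f_1,\dots,f_m$ with $\frac1m\sum_kf_k\le\frac1l$. Let $\mathcal F$ consist of all these functions, for all $l$.

Suppose that $\pi$ records each member of $\mathcal F$. Fix $l$, and let $C$ be a constant that works for the corresponding $f_1,\dots,f_m$. Given $y\in Y$ and $N\ge1$, pick $x_0\in\pi^{-1}(y)$. By averaging over $k$, some $k$ satisfies $\Sigma_Nf_k(x_0)\le N/l$. Lemma \ref{lemma: merge}, applied to the metric $d_N$ and the covers $T^{-n}\mathcal U_k$ $(0\le n<N)$, gives
\[ \widim_{1/l}(\pi^{-1}(y),d_N)\le\max_{x\in\pi^{-1}(y)}\Sigma_Nf_k(x)\le\frac Nl+C. \]
This bound does not depend on $y$. Divide by $N$, and let $N\to\infty$ and then $l\to\infty$.
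\end{proof}

\subsection{Recording one function}

\begin{proposition}\label{prop: filter}
For every continuous $f:X\to\mathbb R$ and every integer $L\ge1$, there is a factor map $\Phi:(X,T)\to(Y,S)$ that records $f$ and has $\mdim(Y,S)\le1/L$.
\end{proposition}

\begin{proof}
Let $I$ be the arc $\left(-\frac1{2L},\frac1{2L}\right)$ of $\mathbb R/\mathbb Z$. Choose smooth even real functions $\hat\psi,\hat\chi$ on $\mathbb R/\mathbb Z$, supported in $I$, with $\hat\psi(0)=1$ and $\hat\chi=1$ on the support of $\hat\psi$. They are the Fourier transforms of rapidly decreasing sequences $\psi,\chi:\mathbb Z\to\mathbb R$, and we have $\sum_j\psi(j)=1$ and $\chi*\psi=\psi$. Define
\[ \Phi(x)(n)=\sum_{j\in\mathbb Z}\psi(j)f(T^{n-j}x)\qquad(n\in\mathbb Z). \]
For some $R>0$ this is an equivariant continuous map from $X$ to the shift on $[-R,R]^{\mathbb Z}$. Let $Y$ be its image and $S$ the shift on $Y$.

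The map $\Phi$ records $f$, because
\begin{align*}
\left|\sum_{n=0}^{N-1}\Phi(x)(n)-\Sigma_Nf(x)\right|
&=\left|\sum_j\psi(j)\bigl(\Sigma_Nf(T^{-j}x)-\Sigma_Nf(x)\bigr)\right|\\
&\le2\norm{f}_\infty\sum_j|j\psi(j)|<\infty.
\end{align*}

It remains to bound $\mdim(Y,S)$, which we do by the usual proof of the sampling theorem. Each $v\in Y$ has the form $\psi*u$ with $u$ bounded. Put $e_k(n)=\exp(2\pi\sqrt{-1}\,kn/L)$, so that $\sum_{k=0}^{L-1}e_k=L\,1_{L\mathbb Z}$ and $e_kv=(e_k\psi)*(e_ku)$. For $0<k<L$ the Fourier transform of $e_k\psi$ is supported in $I+k/L$, which is disjoint from $I$. Hence $\chi*(e_k\psi)=0$ for these $k$, and
\[ \chi*(L\,1_{L\mathbb Z}\,v)=\sum_{k=0}^{L-1}\chi*(e_k\psi)*(e_ku)=\chi*\psi*u=v. \]
So $v$ is determined by its values on $L\mathbb Z$. Thus $v\mapsto(v(Ln))_{n\in\mathbb Z}$ embeds $(Y,S^L)$ in the shift on $[-R,R]^{\mathbb Z}$, and $L\,\mdim(Y,S)=\mdim(Y,S^L)\le1$.
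\end{proof}

\subsection{Proof of Theorem \ref{theorem: negative}}

List the set $\mathcal F$ of Proposition \ref{prop: fibers} as $h_1,h_2,\dots$, and take an integer $L>1/\delta$. By Proposition \ref{prop: filter} there are factor maps $\Phi_i:(X,T)\to(Y_i,S_i)$ recording $h_i$ with $\mdim(Y_i,S_i)\le2^{-i}/L$. Let $\pi=(\Phi_1,\Phi_2,\dots)$, and let $(Y,S)$ be its image in the product of the systems $(Y_i,S_i)$. Then
\[ \mdim(Y,S)\le\sum_{i=1}^\infty\frac{2^{-i}}L<\delta. \]
Each fiber of $\pi$ lies in a fiber of $\Phi_i$, so $\pi$ records every $h_i$. Therefore $\mdim(\pi,T)=0$. \qed

\begin{remark}
A reader who wants only one counterexample can avoid Fourier series. Let $X$ be the product of the shift on $[0,1]^{\mathbb Z}$ with the $2$-adic odometer, and use only powers of $2$ for $L$. In Proposition \ref{prop: filter}, set $\Phi(x)(n)=\Sigma_Lf(T^nx)$ if the odometer coordinate of $T^nx$ is divisible by $L$, and $\Phi(x)(n)=0$ otherwise. The sum $\sum_{n=0}^{N-1}\Phi(x)(n)$ is within $2L\norm{f}_\infty$ of $\Sigma_Nf(x)$. Each $\Phi(x)$ is supported on one residue class modulo $L$, so the image has mean dimension at most $1/L$.
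\end{remark}

\section{Proof of Theorem \ref{theorem: positive}}

\subsection{An inequality at a fixed scale}

The next estimate holds over an arbitrary base. It is a dynamical relative of Gromov's multiplicative bound for the width of a space in terms of the widths of fibers \cite[p.~107]{Gromov width}.

\begin{proposition}\label{prop: scale}
Let $\pi:(X,T)\to(Y,S)$ be a factor map and $d$ a metric on $X$. Given $\varepsilon>0$ and $N\ge1$, put $M=1+\sup_{y\in Y}\widim_\varepsilon(\pi^{-1}(y),d_N)$. Then
\[ \lim_{n\to\infty}\frac{\widim_\varepsilon(X,d_n)}n\le M\left(\frac1N+\mdim(Y,S)\right). \]
\end{proposition}

\begin{proof}
Note that $M\le1+\widim_\varepsilon(X,d_N)<\infty$. Fix a metric $\rho$ on $Y$. We begin with a standard compactness argument.

\begin{claim}
There is $\lambda>0$ with the following property. For every $B\subset Y$ of $\rho$-diameter less than $\lambda$, the set $\pi^{-1}(B)$ lies in the union of a finite family $\mathcal A(B)$ of open subsets of $X$ of $d_N$-diameter less than $\varepsilon$, with no point in more than $M$ members.
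\end{claim}

\begin{proof}
Each fiber $F=\pi^{-1}(y)$ has a cover by nonempty relatively open sets $A_i$, of $d_N$-mesh less than $\varepsilon$ and order at most $M-1$. With the convention $d_N(x,\emptyset)=\infty$, put
\[ A_i'=\{x\in X\mid d_N(x,A_i)<\min(\eta,\,d_N(x,F\setminus A_i))\}. \]
These sets are open, $A_i\subset A_i'$, and their diameters are less than $\varepsilon$ if $\eta>0$ is small. If $x\in A_i'$, then every point of $F$ nearest to $x$ lies in $A_i$. So no point lies in more than $M$ of the $A_i'$. By compactness, $\bigcup_iA_i'$ contains $\pi^{-1}(V_y)$ for some open neighborhood $V_y$ of $y$. Take for $\lambda$ a Lebesgue number of $(V_y)_{y\in Y}$.
\end{proof}

Let $n\ge1$ and $D_n=\widim_\lambda(Y,\rho_{nN})$. Choose a cover of $Y$ of $\rho_{nN}$-mesh less than $\lambda$ and order at most $D_n$. By Lemma \ref{lemma: split} it has refinements $\mathcal W_0,\dots,\mathcal W_{n-1}$ with
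\[ \sum_{k=0}^{n-1}\ord(\mathcal W_k,y)\le D_n\qquad(y\in Y). \]
For $W\in\mathcal W_k$ the set $S^{kN}W$ has $\rho$-diameter less than $\lambda$. So the sets
\[ \pi^{-1}(W)\cap T^{-kN}A\qquad\bigl(W\in\mathcal W_k,\ A\in\mathcal A(S^{kN}W)\bigr) \]
form a cover $\mathcal U_k$ of $X$, and
\[ \ord(\mathcal U_k,x)\le M\bigl(1+\ord(\mathcal W_k,\pi(x))\bigr). \]
If $x$ and $x'$ share a member of $\mathcal U_k$, then $d_N(T^{kN}x,T^{kN}x')<\varepsilon$. If this happens for every $k$, then $d_{nN}(x,x')<\varepsilon$. Lemma \ref{lemma: merge} therefore gives
\[ \widim_\varepsilon(X,d_{nN})\le M(n+D_n). \]
Divide by $nN$ and let $n\to\infty$. Since $\lambda$ does not depend on $n$, we have $\lim_nD_n/(nN)\le\mdim(Y,S)$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: positive}}

The inequality $\mdim(\pi,T)\le\mdim(X,T)$ holds because the fibers are subsets of $X$. If $\mdim(Y,S)=0$, then Proposition \ref{prop: scale} says that for all $\varepsilon$ and $N$,
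\[ \lim_{n\to\infty}\frac{\widim_\varepsilon(X,d_n)}n\le\frac{1+\sup_{y\in Y}\widim_\varepsilon(\pi^{-1}(y),d_N)}N. \]
Letting $N\to\infty$ and then $\varepsilon\to0$ gives $\mdim(X,T)\le\mdim(\pi,T)$. \qed

\begin{thebibliography}{99}

\bibitem{BB}
A.~Balitskiy, A.~Berdnikov,
\emph{Waist of maps measured via Urysohn width}, arXiv:2009.04558.

\bibitem{Gromov width}
M.~Gromov,
\emph{Width and related invariants of Riemannian manifolds}, Ast\'erisque \textbf{163--164} (1988), 93--109.

\bibitem{Gromov}
M.~Gromov,
\emph{Topological invariants of dynamical systems and spaces of holomorphic maps: I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem{GT}
Y.~Gutman, M.~Tsukamoto,
\emph{Embedding minimal dynamical systems into Hilbert cubes}, Invent. Math. \textbf{221} (2020), 113--166.

\bibitem{HOST}
Q.~Huo, K.~Ouyang, R.~Shi, M.~Tsukamoto,
\emph{Waist inequality and a Hurewicz-type theorem for mean dimension}, arXiv:2611.22390.

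\bibitem{HW}
W.~Hurewicz, H.~Wallman,
\emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Levin}
M.~Levin,
\emph{Finite-to-one equivariant maps and mean dimension}, preprint, 2023.

\bibitem{Liang}
B.~Liang,
\emph{Conditional mean dimension}, arXiv:2001.02603.

\bibitem{Lindenstrauss}
E.~Lindenstrauss,
\emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. IH\'ES \textbf{89} (1999), 227--262.

\bibitem{LW}
E.~Lindenstrauss, B.~Weiss,
\emph{Mean topological dimension}, Israel J. Math. \textbf{115} (2000), 1--24.

\bibitem{Meyerovitch}
T.~Meyerovitch,
\emph{A new notion of dimension for dynamical systems and shift embeddability}, arXiv:2601.13161.

\bibitem{Ostrand}
P.~A.~Ostrand,
\emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{Shi}
R.~Shi,
\emph{Lowering mean topological dimension}, arXiv:2411.10749.

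\bibitem{Tsukamoto}
M.~Tsukamoto,
\emph{On an analogue of the Hurewicz theorem for mean dimension}, arXiv preprint, June 2022.

\end{thebibliography}

\end{document}
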